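\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}\,}

\begin{document}
\setcounter{page}{0}
\thispagestyle{empty}

\begin{center}
{\Large \bf Analysis of the Minimum Expected Number of\\
Bit Comparisons Required for Selection\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}

\begin{center}
{\sl ABSTRACT}
\end{center}

A comparison of two keys that are stored as bit strings proceeds up to the
first bit at which they differ, so some key comparisons cost much more than
others. The expected number of bit comparisons used by {\tt Quickselect} has
been studied in detail, but it has not been known how few bit comparisons
suffice for selection. We answer this question for independent uniformly
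distributed keys. For every target rank, we determine the lead-order term of
the minimum expected number of bit comparisons, the minimum being taken over
all deterministic and randomized algorithms based on key comparisons. The
coefficient of~$n$ lies between $2$ and $3$ and is an explicit function of
the binary digits of the target quantile. It is $2$ for the smallest key and
approximately $2.64805$ for the average case; the corresponding coefficients
for {\tt Quickselect} are approximately $5.27938$ and $8.20731$. For the
median it is~$3$, and it falls to $5/2$ as the rank leaves a window of width
$\sqrt n$ about $n/2$. A variant of the Floyd--Rivest algorithm attains the
minimum at every rank. The matching lower bound is obtained from a potential
function that is a sum over individual keys.

\bigskip\bigskip
\begin{small}
\par\noindent
{\em AMS\/} 2000 {\em subject classifications.\/} Primary 68W40; secondary
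68Q17, 68P10, 60C05.
\medskip
\par\noindent
{\em Key words and phrases.\/} Selection, {\tt Quickselect}, Floyd--Rivest
algorithm, lower bounds, average-case analysis, key comparisons, bit
comparisons.
\medskip
\par\noindent
\end{small}

\newpage

\section{Introduction and Summary}\label{intro}

The cost of finding the $m$-th smallest of $n$ keys (the rank-$m$ key) can be
counted in key comparisons or in bit comparisons. For key comparisons, both
the standard algorithms and the problem itself are well understood on
average. Knuth~\cite{knuth} found the exact expected cost of Hoare's
{\tt Quickselect}~\cite{hoare}. Floyd and Rivest~\cite{fr} gave a better
algorithm, which uses $n+\min\{m,n-m\}+o(n)$ key comparisons on average (see
Kiwiel~\cite{kiwiel} for a complete analysis), and Cunto and Munro~\cite{cm}
proved that its lead-order term cannot be improved.

For bit comparisons, the study of selection has so far concerned particular
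algorithms. Following the analysis of {\tt Quicksort} by Fill and
Janson~\cite{fj}, Fill and Nakama~\cite{fn} showed that, for uniformly
distributed keys, {\tt Quickselect} uses about $5.27938\,n$ bit comparisons on
average to find the smallest key and about $8.20731\,n$ to find a key of
random rank. Vall\'ee \textit{et al.}~\cite{vcff} and Cl\'ement
\textit{et al.}~\cite{cfnv} treated arbitrary quantiles and general sources of
symbols, and Fill and Nakama~\cite{fn2} obtained limiting distributions. For
sorting, an asymptotic lower bound on symbol comparisons is known (Cl\'ement
\textit{et al.}~\cite{cnv}, building on Seidel~\cite{seidel}). We know of no
counterpart for selection of the theorems of Floyd--Rivest and Cunto--Munro.

A main purpose of this line of work is to compare key-based algorithms with
digital ones. On the digital side, radix selection examines about $2n$ bits
(see Mahmoud \textit{et al.}~\cite{mfjr}). To know how much of the gap between
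$2$ and $8.20731$ is due to {\tt Quickselect}, and how much to the use of key
comparisons as such, one needs the cost of the \emph{best} key-based
algorithm. In this paper we determine that cost, to lead order, for every
rank.

We use the model of~\cite{fj,fn}. The keys $U_1,\dots,U_n$ are independent and
uniformly distributed in $(0,1)$, and $U_{(i)}$ denotes the rank-$i$ key. A
comparison of keys $s$ and $t$ costs $\beta(s,t)$, the index of the first bit
at which their binary expansions differ. A \emph{key-based} algorithm learns
about its input only through the outcomes of such comparisons. It may be
randomized, but its answer must always be correct. For example, let
$k_1=.1000\ldots$, $k_2=.1001\ldots$, and $k_3=.0110\ldots$, and suppose that
we want the smallest key. Comparing $k_1$ with $k_2$ and then $k_1$ with $k_3$
costs $4+1=5$ bit comparisons. Comparing $k_3$ with each of the other two
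costs only~$2$, although the number of key comparisons is the same.

Let $\mu^*(m,n)$ denote the minimum, over all key-based algorithms, of the
expected number of bit comparisons required to find the rank-$m$ key. For
$z\in(0,1)$ with binary digits $d_1(z),d_2(z),\dots$, define
\begin{equation}\label{Ldef}
L(z):=\int_0^z\beta(s,z)\,ds=\sum_{k=1}^\infty \frac{k\,d_k(z)}{2^k}\in[0,2].
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $\lambda(m,n):=\E L(U_{(m)})$. As $n\to\infty$, uniformly for
$1\le m\le n$,
\[
\mu^*(m,n)=\bigl(3-|\lambda(m,n)-1|\bigr)\,n+o(n).
\]
\end{theorem}

\begin{corollary}\label{cor}
The ratio $\mu^*(m,n)/n$ converges
\begin{enumerate}
\item[$(i)$] to $2$, if $m/n$ tends to $0$ or to $1$;
\item[$(ii)$] to $3-|L(\alpha)-1|$, if $m/n\to\alpha$ and $\alpha$ is not a
dyadic rational;
\item[$(iii)$] to $\frac52+\Phi(-2|x|)$, if $m=\frac n2+x\sqrt n+o(\sqrt n)$,
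where $\Phi$ is the standard normal distribution function. In particular, the
limit for the median is~$3$.
\end{enumerate}
For the average case, $\mu^*(\bar m,n):=\frac1n\sum_{m=1}^n\mu^*(m,n)$
satisfies $\mu^*(\bar m,n)=c^*n+o(n)$, where
\[
c^*:=3-\int_0^1|L(z)-1|\,dz\doteq2.64805.
\]
\end{corollary}

Thus the restriction to key comparisons costs a factor between $1$ and $3/2$
relative to radix selection, depending on the rank. {\tt Quickselect} exceeds
the key-based optimum by a further factor of about $2.64$ for the smallest key
and about $3.10$ for the average case.

The upper bound in Theorem~\ref{main} is proved in Section~\ref{upper} by
adapting the algorithm of Floyd and Rivest. The lower bound, proved in
Section~\ref{lower}, is the main part of the paper. It does not follow from
the known bound for key comparisons. One can apply that bound separately to
the keys that share each prefix with the target, as is done for sorting
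in~\cite{cnv,seidel}, but the coefficient so obtained is only $5/2$, both for
the median and for the average case. What is lost is that an algorithm must
choose its comparisons for all prefix lengths at once.

We take from Cunto and Munro~\cite{cm} the idea of holding all keys but one
fixed and asking what the algorithm must do if the remaining key is moved to
the target rank. We turn this idea into a potential for each key, which
reduces the lower bound to one inequality about pairs of intervals. We then
construct a potential that satisfies the inequality and recovers the loss just
described. Corollary~\ref{cor} is derived in Section~\ref{average}.

\section{Preliminaries}\label{prelim}

For $k\ge1$, a \emph{cell of level $k$} is a dyadic subinterval of $(0,1)$ of
length $h_k:=2^{1-k}$. Two keys lie in the same cell of level~$k$ exactly when
their first $k-1$ bits agree, so $\beta(s,t)$ is the number of cells that
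contain both $s$ and~$t$. Let $C_k(z)$ be the cell of level $k$ that
contains~$z$. For an interval $I$, with length denoted by $|I|$, put
\begin{equation}\label{Fdef}
F_I(z):=\int_I\beta(s,z)\,ds=\sum_{k=1}^\infty|I\cap C_k(z)|.
\end{equation}
In particular $F_{(0,1)}(z)=2$. The series in (\ref{Ldef}) and (\ref{Fdef})
converge uniformly. Hence $L$ and $F_I$ have one-sided limits everywhere and
are continuous except at dyadic rationals, and $F_I(z)$ is continuous in the
endpoints of $I$, uniformly in~$z$. For $\pi\in[0,1]$ we write
\[
F_I^\pi(z):=\pi F_I(z+)+(1-\pi)F_I(z-).
\]
At $z=0$ only the value $\pi=1$ will occur, and at $z=1$ only the value
$\pi=0$.

The comparisons made by a key-based algorithm depend only on its random
choices and on the ranks of $U_1,\dots,U_n$. These ranks form a uniformly
random permutation that is independent of the order statistics. Therefore the
expected cost is unchanged if a comparison of the keys of ranks $i$ and $j$ is
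charged the nonrandom amount
\[
\gamma(i,j):=\E\beta(U_{(i)},U_{(j)}).
\]
We use these charges from now on. For a set $S=\{i_0+1,\dots,i_1\}$ of
consecutive ranks, let $J(S):=(i_0/n,\,i_1/n)$. The following routine lemma is
proved in the Appendix.

\begin{lemma}\label{costs}
\begin{enumerate}
\item[$(i)$] Uniformly for $i\ne j$, we have $1\le\gamma(i,j)=O(\log n)$.
\item[$(ii)$] Uniformly in $S$ and $j$,
\[
\frac1n\sum_{i\in S\setminus\{j\}}\gamma(i,j)=\E F_{J(S)}(U_{(j)})+o(1).
\]
\item[$(iii)$] Suppose that $J(S)\to I$, $j/n\to z$, and
$P\{U_{(j)}>z\}\to\pi$. Then $\E F_{J(S)}(U_{(j')})\to F_I^\pi(z)$ whenever
$j'=j+o(\sqrt n)$.
\end{enumerate}
\end{lemma}

By compactness, it suffices to prove Theorem~\ref{main} along sequences of
pairs $(m,n)$, with $n\to\infty$, for which the limits
\begin{equation}\label{seq}
\alpha:=\lim\frac mn,\qquad\theta:=\lim P\{U_{(m)}>\alpha\}
\end{equation}
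exist. Along such a sequence,
\begin{equation}\label{lambda}
\lambda(m,n)\to\lambda:=\theta L(\alpha+)+(1-\theta)L(\alpha-)
=F^\theta_{(0,\alpha)}(\alpha),
\end{equation}
and what we must show is that
\begin{equation}\label{goal}
\mu^*(m,n)/n\to2+\min\{\lambda,2-\lambda\}.
\end{equation}
Complementing all bits gives the symmetries
\begin{equation}\label{symm}
\mu^*(n+1-m,n)=\mu^*(m,n),\qquad\lambda(n+1-m,n)=2-\lambda(m,n).
\end{equation}

\section{Analysis of the Upper Bound}\label{upper}

Floyd and Rivest draw from a sample two pivots $u<v$ that are very likely to
enclose the target. Each remaining key is compared with one pivot and, if
necessary, with the other. We make two changes. First, which pivot is used
first depends on whether $\lambda(m,n)\le1$, and not on whether $m\le n/2$.
Second, the other pivot is chosen only after the rank of the first is known.
This places it within $o(\sqrt n)$ ranks of the target, which matters when
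$\alpha$ is dyadic.

Let $s:=\lceil n^{3/4}\rceil$ and $f:=s/n$. We adjoin two fictitious keys, of
ranks $0$ and $n+1$, with which comparisons are free. Write $r(x)$ for the
rank of a key~$x$. The following is the algorithm for $\lambda(m,n)\le1$; for
$\lambda(m,n)>1$ we use its mirror image.

\begin{enumerate}
\item Sort the sample $U_1,\dots,U_s$ by merging.
\item Let $v$ be the $\lceil fm+n^{0.4}\rceil$-th smallest sample key, or the
upper fictitious key if there is none. Compare every key outside the sample
with~$v$. This determines $d:=r(v)-m$. If $d\le0$, sort all the keys and stop.
\item Let $u$ be the sample key $\lceil fd+n^{0.22}\rceil$ places below $v$,
or the lower fictitious key if there is none. Compare with $u$ every key
outside the sample that is smaller than~$v$.
\item If $r(u)<m$, sort the keys between $u$ and $v$. Otherwise sort all the
keys.
\end{enumerate}
In every case the rank-$m$ key has then been identified.

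\begin{lemma}\label{ub}
Along any sequence satisfying $(\ref{seq})$, the expected cost of this
algorithm is at most $(2+\lambda)n+o(n)$.
\end{lemma}

Lemma~\ref{ub} and (\ref{symm}) give the upper bound in (\ref{goal}).

\begin{proof}[Proof of Lemma \ref{ub}]
The ranks of the sample keys form a uniformly random $s$-subset of
$\{1,\dots,n\}$. Let $\mathcal G$ be the event that, for every $N$, every set
of $N$ consecutive ranks contains a number of sample keys within
$n^{0.01}(1+\sqrt{fN})$ of $fN$. The Chernoff bounds hold for sampling without
replacement~\cite{hoeffding}, so $\mathcal G$ fails with probability smaller
than any power of $1/n$. By Lemma~\ref{costs}$(i)$, the failure of
$\mathcal G$ contributes $o(1)$ to the expected cost.

Suppose that $\mathcal G$ holds and $n$ is large. All the deviations are
$O(n^{0.385})$, so $0<d=O(n^{0.4}/f)=O(n^{0.65})$. For sets of $O(n^{0.65})$
consecutive ranks the deviations are $O(n^{0.21})$. Counting down from $v$, we
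therefore obtain
\[
0<m-r(u)=O(n^{0.22}/f)=O(n^{0.47}).
\]
Steps 1 and 4 thus cost $O(n^{3/4}\log^2n)$. By Lemma~\ref{costs}$(ii)$ and
the identity $F_{(0,1)}=2$, Step~2 costs at most $2n+o(n)$. If $u$ is
fictitious, Step~3 costs nothing. Otherwise it costs at most
\[
\sum_{i<r(v),\ i\ne r(u)}\gamma(i,r(u))
=nF^\theta_{(0,\alpha)}(\alpha)+o(n)=\lambda n+o(n),
\]
by Lemma~\ref{costs}$(ii)$--$(iii)$, because $r(u)=m+o(\sqrt n)$.
\end{proof}

\section{Analysis of the Lower Bound}\label{lower}

Throughout this section we fix a sequence satisfying (\ref{seq}). By
(\ref{symm}) we may assume that $\alpha\ge1/2$. In Section~\ref{reduction} we
derive the lower bound from the existence of a suitable potential, and in
Section~\ref{construction} we construct the potential.

\subsection{Reduction to an Inequality for Pairs of Intervals}\label{reduction}

A \emph{bracket} is an interval $I=(p,q)$ with $0\le p\le\alpha\le q\le1$. It
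will record the positions still possible for a key. A bracket with $q=1$ may
in addition carry a \emph{mark}, which will record that the key has never been
found smaller than another key. The \emph{cut} of $I$ at a point
$z\in[0,1]\setminus\{\alpha\}$ is the bracket
\[
I_z:=\begin{cases}
(\max\{p,z\},\,q),\ \text{marked if $I$ is marked,}&\text{if }z<\alpha,\\
(p,\,\min\{q,z\}),\ \text{unmarked,}&\text{if }z>\alpha.
\end{cases}
\]
We also allow the limiting cuts $I_{\alpha-}:=(\alpha,q)$, marked if $I$ is
marked, and $I_{\alpha+}:=(p,\alpha)$, unmarked.

\begin{lemma}\label{potential}
There is a function $\kappa\ge0$ on brackets such that, with
$\Delta_I(z):=\kappa(I)-\kappa(I_z)$, the following hold for all brackets $I$
and~$I'$.
\begin{enumerate}
\item[$(i)$] The function $\kappa$ is continuous in the endpoints, separately
on marked and on unmarked brackets, and tends to $0$ as $|I|\to0$. Its value
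at the marked bracket $(0,1)$ is $2+\min\{\lambda,2-\lambda\}$. Moreover,
$\Delta_I\ge0$.
\item[$(ii)$] For every nondyadic $z\ne\alpha$, we have
$\Delta_I(z)\le F_I(z)$.
\item[$(iii)$] Both $\Delta_I(\alpha-)$ and $\Delta_I(\alpha+)$ are at most
$F_I^\theta(\alpha)$.
\item[$(iv)$]
$\displaystyle\int_{I'}\Delta_I(z)\,dz+\int_I\Delta_{I'}(z)\,dz
\le\int_{I'}F_I(z)\,dz=\int_{I'}\!\int_I\beta(s,z)\,ds\,dz.$
\end{enumerate}
\end{lemma}

Parts $(ii)$ and $(iii)$ will handle comparisons with a key that already has
no potential, such as a pivot. Part $(iv)$ will handle all other comparisons.
We first show how the lemma yields the lower bound in (\ref{goal}), and hence
Theorem~\ref{main}.

\begin{proof}[Proof of the lower bound]
Our estimates will be uniform over algorithms. By conditioning on the random
choices, we may therefore assume that the algorithm is deterministic. We may
also assume that it never repeats a comparison.

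\medskip
\noindent\emph{The potential of a key.} Fix a moment of the execution and a
key~$x$. Let $S(x)$ be the set of ranks $i$ with the following property: if
$x$ is removed from the ordering of the keys and reinserted with rank $i$,
then all comparisons made so far have the same outcomes. The set $S(x)$
depends only on those outcomes and on the relative order of the keys other
than~$x$. It has four simple properties.
\begin{itemize}
\item It consists of consecutive ranks, and it contains $n$ exactly when $x$
has never been found smaller than another key.
\item Given the outcomes so far and the relative order of the other keys, the
rank of $x$ is uniformly distributed on $S(x)$.
\item It is not changed by a comparison that does not involve $x$.
\item When the algorithm stops, either $m\notin S(x)$ or $S(x)=\{m\}$.
\end{itemize}
To see the last property, suppose that $m\in S(x)$ at the end. Reinserting $x$
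with rank $m$ shows that the output is~$x$. Reinserting it with any other rank
in $S(x)$ would give the same output, which would then be wrong.

For a set $S$ of consecutive ranks containing $m$, let $I(S)$ be the smallest
bracket containing $J(S)$, marked exactly when $n\in S$. Since
$m/n\to\alpha$, the endpoints of $I(S)$ and $J(S)$ differ by $o(1)$. Fix
$\eta>0$, write $a^+:=\max\{a,0\}$, and define
\[
\varphi(S):=\begin{cases}
\dfrac n{|S|}\,\bigl(\kappa(I(S))-\eta\bigr)^+&\text{if }m\in S,\\[1ex]
0&\text{otherwise,}
\end{cases}
\qquad\qquad\Psi:=\sum_x\varphi(S(x)),
\]
where $|S|$ is the cardinality of $S$. By Lemma~\ref{potential}$(i)$, there is
$\eta'>0$ such that, for large $n$,
\begin{equation}\label{macro}
\varphi(S)>0\quad\text{implies}\quad|S|\ge\eta'n.
\end{equation}
Thus $\Psi=0$ when the algorithm stops, whereas initially
$\Psi\ge n(2+\min\{\lambda,2-\lambda\}-\eta)$.

Consider a node of the decision tree at which keys $x$ and $y$ are compared.
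Condition on reaching this node and on the relative order of the other $n-2$
keys. We claim that, uniformly over all algorithms, nodes, and such orders,
\begin{equation}\label{step}
\E(\text{decrease in }\Psi)\le\E\gamma(r(x),r(y))+o(1).
\end{equation}
Since $\gamma\ge1$, the right side is at most $1+o(1)$ times the expected
charge. Summing (\ref{step}) over the nodes, weighted by their probabilities,
therefore shows that the expected cost is at least
$(1-o(1))\,n\,(2+\min\{\lambda,2-\lambda\}-\eta)$. As $\eta$ is arbitrary, it
remains only to prove (\ref{step}).

\medskip
\noindent\emph{The effect of a comparison on one key.} Condition further on
the rank $j\in\{1,\dots,n-1\}$ of $y$ among the keys other than~$x$. Then
$S:=S(x)$ is fixed and $r(x)$ is uniform on~$S$. The expected charge is
\[
\Gamma(S,j):=\frac1{|S|}\Biggl[\,\sum_{i\in S,\ i\le j}\gamma(i,j+1)
+\sum_{i\in S,\ i>j}\gamma(i,j)\Biggr].
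\]
The comparison replaces $S$ by $S\cap[1,j]$ or by $S\cap[j+1,n]$, with
probabilities proportional to their cardinalities. Let $D(S,j)$ be the
expected decrease in $\varphi(S(x))$. If $m\notin S$, then $D(S,j)=0$.
Otherwise, let $S^\circ$ be the part that contains~$m$. The bracket
$I(S^\circ)$ is a cut of $I(S)$, and
\[
D(S,j)=\frac n{|S|}\Bigl[\bigl(\kappa(I(S))-\eta\bigr)^+
-\bigl(\kappa(I(S^\circ))-\eta\bigr)^+\Bigr]
\le\frac n{|S|}\bigl[\kappa(I(S))-\kappa(I(S^\circ))\bigr].
\]

Now suppose that $J(S)$ converges to a bracket $I$ of positive length, which
is marked or not according as $n\in S$ for all $n$ or for none. Suppose also
that $j/n\to z$ and $P\{U_{(j)}>z\}\to\pi$. Lemma~\ref{costs}$(ii)$--$(iii)$
and Lemma~\ref{potential}$(i)$ then give
\begin{equation}\label{limits}
\lim\Gamma(S,j)=\frac{F_I^\pi(z)}{|I|},\qquad
\limsup D(S,j)\le\frac{\Delta_I(z)}{|I|}.
\end{equation}
When $z=\alpha$, we interpret $\Delta_I(z)$ as $\Delta_I(\alpha-)$ if $j<m$
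throughout, and as $\Delta_I(\alpha+)$ if $j\ge m$ throughout.

We next check that in all cases
\begin{equation}\label{single}
\Delta_I(z)\le F_I^\pi(z).
\end{equation}
If $z\ne\alpha$, this follows by taking one-sided limits in
Lemma~\ref{potential}$(ii)$. If $z=\alpha$ and $j<m$, then $\pi\le\theta$. The
inequality $\Delta_I(\alpha-)\le F_I^\pi(\alpha)$ holds at $\pi=0$, as a limit
of part $(ii)$, and at $\pi=\theta$, by part $(iii)$. By linearity it holds in
between. If $z=\alpha$ and $j\ge m$, then $\pi\ge\theta$, and we argue in the
same way with $\pi=\theta$ and $\pi=1$. (When $\alpha=1$, we have
$\pi=\theta=0$, and part $(iii)$ suffices.)

\medskip
\noindent\emph{Proof of $(\ref{step})$.} Only the potentials of $x$ and $y$
change. If (\ref{step}) were false, it would fail by a fixed $\varepsilon>0$
for a sequence of conditionings with $n\to\infty$. After passing to a
subsequence and perhaps interchanging $x$ and $y$, we are in one of two cases.

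\emph{Case 1: $\varphi(S(y))=0$ for all admissible positions of $x$ and $y$.}
Then the potential of $y$ cannot decrease. Hence for some $j$ we have
$D(S,j)\ge\Gamma(S,j)+\varepsilon$, where $S=S(x)$. This forces
$\varphi(S)>0$, so $m\in S$ and $|S|\ge\eta'n$. Along a further subsequence,
(\ref{limits}) and (\ref{single}) apply and give a contradiction.

\emph{Case 2: each of $\varphi(S(x))$ and $\varphi(S(y))$ is positive for some
admissible positions.} The other $n-2$ keys determine $n-1$ gaps, which we
number in increasing order. Since $x$ and $y$ have not been compared with each
other, the conditioning says precisely that $x$ lies in a set $G$ of
consecutive gaps and $y$ lies in a set $G'$ of consecutive gaps. Whatever the
position of $y$, the endpoints of $S(x)$ are within $1$ of those of~$G$, and
$n\in S(x)$ exactly when $G$ contains the top gap. The same holds for $S(y)$
and $G'$. By (\ref{macro}), we may pass to a subsequence along which $J(G)$
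and $J(G')$ converge to brackets $I$ and $I'$ of positive length, with fixed
marks.

The rank $j$ of $y$ among the keys other than $x$ is the number of its gap. It
takes each value in $G'$ with probability proportional to the corresponding
value of $|S(x)|$, which is $|G|$ or $|G|+1$. So the distribution of $j$ is
within $o(1)$ of uniform on $G'$ in total variation. The quantities $D$ and
$\Gamma$ are bounded, and $F_I^\pi(z)=F_I(z)$ at nondyadic~$z$. Integrating
(\ref{limits}) over $z\in I'$, we find that the expected charge tends to
\[
\frac1{|I|\,|I'|}\int_{I'}F_I(z)\,dz,
\]
and that the expected decrease in the potential of $x$ has limit superior at
most $(|I|\,|I'|)^{-1}\int_{I'}\Delta_I(z)\,dz$. Likewise, that of $y$ has
limit superior at most $(|I|\,|I'|)^{-1}\int_I\Delta_{I'}(z)\,dz$.
Lemma~\ref{potential}$(iv)$ now gives a contradiction.
\end{proof}

\subsection{Construction of the Potential}\label{construction}

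Let $K_k$ be the cell of level $k$ that contains~$\alpha$. If $\alpha$ is
dyadic, there are two versions of the sequence $(K_k)$: the upper version
contains the points just above $\alpha$, and the lower version contains those
just below. We write $\langle\,\cdot\,\rangle$ for the average of a quantity
over the two versions, with weights $\theta$ and $1-\theta$, respectively. If
$\alpha$ is not dyadic, or if $\alpha=1$, there is only one version and the
averaging has no effect.

Let $\ell_k$ and $\rho_k$ be the lengths of the parts of $K_k$ below and
above~$\alpha$. For a bracket $I$, let $a_k$ and $b_k$ be the lengths of the
parts of $I\cap K_k$ below and above~$\alpha$. Put
\[
\tau_k:=\min\{\ell_k,\rho_k\},\qquad\nu_k:=\min\{a_k,b_k\}.
\]
These two quantities do not depend on the version, since they vanish when
$\alpha$ is an endpoint of $K_k$. Primes will denote the corresponding
quantities for a second bracket~$I'$. Define
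\[
A(I):=\Bigl\langle\sum_ka_k\Bigr\rangle,\qquad
B(I):=\Bigl\langle\sum_kb_k\Bigr\rangle,\qquad
N(I):=\sum_k\nu_k,\qquad T:=\sum_k\tau_k.
\]
Then $A(I)+B(I)=F_I^\theta(\alpha)$. For $I=(0,1)$ we have $A=\lambda$,
$B=2-\lambda$, and $N=T$. Our potential is
\begin{equation}\label{kappa}
\kappa:=A+B+M,\qquad M:=N+X.
\end{equation}
The sum $A+B+N$ is what a separate treatment of each level provides. The
correction $X$ must supply the missing amount
\[
X_0:=\min\{\lambda,2-\lambda\}-T\ge0.
\]
If $\alpha>1/2$, we define, for $I=(p,q)$,
\begin{equation}\label{Xdef}
X(I):=\begin{cases}(X_0-p)^+&\text{if $I$ is marked,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
If $\alpha=1/2$, we put $\theta_*:=\min\{\theta,1-\theta\}$ and define instead
\begin{equation}\label{Xhalf}
X(I):=\theta_*\sum_{k\ge2}\min\{\tfrac12-p,\ q-\tfrac12,\ h_k\}.
\end{equation}
For $\alpha>1/2$ we need the following bounds on $X_0$.

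\begin{lemma}\label{X0}
Let $\alpha>1/2$. Then $X_0\le1/2$. If $\tau_2<1/6$, then $X_0\le5/12$.
\end{lemma}

We use Lemma~\ref{X0} to prove Lemma~\ref{potential}, and prove
Lemma~\ref{X0} afterwards.

\begin{proof}[Proof of Lemma \ref{potential}]
\emph{Parts $(i)$ and $(iii)$.} Continuity, monotonicity under cuts, and the
limit as $|I|\to0$ are clear from the definitions. For $\alpha>1/2$, the value
at the marked bracket $(0,1)$ is $2+T+X_0$, as required. For $\alpha=1/2$, we
have $\lambda=\frac12+(1-\theta)$ and $2-\lambda=\frac12+\theta$, while
$M((0,1))=\frac12+\theta_*$, again as required.

We claim that for every bracket
\begin{equation}\label{MAB}
M(I)\le\min\{A(I),B(I)\}.
\end{equation}
This is obvious if $X(I)=0$. If $\alpha=1/2$, it follows from the formulae
\[
A(I)=a_1+(1-\theta)\sum_{k\ge2}\min\{a_1,h_k\},\qquad
B(I)=b_1+\theta\sum_{k\ge2}\min\{b_1,h_k\},
\]
together with $N(I)=\min\{a_1,b_1\}$. If $\alpha>1/2$ and $X(I)>0$, we call
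$I$ \emph{large}. By Lemma~\ref{X0}, a large bracket has the form $(p,1)$ with
$p<X_0\le1/2$, and so it contains $K_2=(\frac12,1)$. Hence $A(I)=\lambda-p$,
$B(I)=2-\lambda$, and
\[
M(I)\le T+X_0-p=\min\{\lambda,2-\lambda\}-p.
\]
This proves (\ref{MAB}). It follows that
$\Delta_I(\alpha-)\le A(I)+M(I)\le A(I)+B(I)=F_I^\theta(\alpha)$, and similarly
for $\Delta_I(\alpha+)$. This is part $(iii)$.

\medskip
\noindent\emph{Removal of the term $A+B$ from parts $(ii)$ and $(iv)$.} Let
$z\ne\alpha$ be nondyadic. For a given version of $(K_k)$, call level $k$
\emph{central} for $z$ if $z\in K_k$. Put $(g_k,\bar g_k):=(a_k,b_k)$ if
$z<\alpha$, and $(g_k,\bar g_k):=(b_k,a_k)$ if $z>\alpha$. Thus $g_k$ refers
to the side of $\alpha$ on which $z$ lies, and $\bar g_k$ to the opposite
side. Define
\[
w_k(z):=\begin{cases}\bar g_k&\text{if $k$ is central,}\\
|I\cap C_k(z)|&\text{otherwise,}\end{cases}
\qquad\qquad W_I(z):=\Bigl\langle\sum_kw_k(z)\Bigr\rangle.
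\]
By (\ref{Fdef}),
\[
F_I(z)=\Bigl\langle\sum_{k\text{ central}}g_k\Bigr\rangle+W_I(z).
\]
Cutting $I$ at $z$ changes $a_k$, $b_k$, and $\nu_k$ only at central levels.
At such a level it decreases $a_k+b_k$ by $(g_k-|z-\alpha|)^+$ and decreases
$\nu_k$ by $(\nu_k-|z-\alpha|)^+$. We have the pointwise inequality
$(g_k-|z-\alpha|)^+\le g_k$ and the identity
\begin{equation}\label{rect}
\int_0^{c'}(c-u)^+\,du+\int_0^c(c'-u)^+\,du=cc'\qquad(c,c'\ge0).
\end{equation}
These show that the terms $g_k$ in $F_I$ pay for the decrease in $A+B$, both
in part $(ii)$ and in part $(iv)$. Writing $\Delta^M_I(z):=M(I)-M(I_z)$, we are
left to prove
\begin{align}
\Delta_I^M(z)&\le W_I(z),\label{red1}\\
\int_{I'}\Delta^M_I(z)\,dz+\int_I\Delta^M_{I'}(z)\,dz
&\le\int_{I'}W_I(z)\,dz.\label{red2}
\end{align}
The right side of (\ref{red2}) is symmetric in $I$ and $I'$. Indeed, it equals
\begin{equation}\label{budget}
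\Bigl\langle\sum_k(a_kb_k'+a_k'b_k)\Bigr\rangle
+\Bigl\langle\sum_k\sum_{C\ne K_k}|I\cap C|\,|I'\cap C|\Bigr\rangle,
\end{equation}
where $C$ runs over the cells of level~$k$.

\medskip
\noindent\emph{Two estimates for a single level.} First, since
$\nu_k\le\bar g_k$,
\begin{equation}\label{levelpt}
(\nu_k-|z-\alpha|)^++\min\{|z-\alpha|,\bar g_k\}\le\bar g_k.
\end{equation}
Second, with $e_k:=|a_k-b_k|$,
\begin{equation}\label{levelint}
\int_{I'}(\nu_k-|z-\alpha|)^+\,dz+\int_I(\nu_k'-|z-\alpha|)^+\,dz
\le a_kb_k'+a_k'b_k-\min\{\nu_k,\nu_k'\}\,(e_k+e_k').
\end{equation}
To prove (\ref{levelint}), omit the subscripts and assume that $\nu\le\nu'$.
The first integral equals $\nu^2$. In the second, the range
$|z-\alpha|\le\nu$ contributes $2\nu\nu'-\nu^2$. The rest of $I\cap K_k$ has
length $e$ and contributes at most $e(\nu'-\nu)$, and the integrand vanishes
outside $K_k$. So the left side is at most $2\nu\nu'+e(\nu'-\nu)$. On the
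other hand, $ab'+a'b\ge2\nu\nu'+e\nu'+e'\nu$, and (\ref{levelint}) follows.

\medskip
\noindent\emph{The case $\alpha=1/2$.} By (\ref{levelpt}) and
(\ref{levelint}), the decrease in $N$ is paid for by the central terms
$\bar g_k$ in (\ref{red1}), and by the first sum of (\ref{budget}) in
(\ref{red2}). We pay for the decrease in $X$ with the noncentral terms.

Fix $k\ge2$. Let $C^-$ and $C^+$ be the cells of level $k$ immediately below
and above $1/2$, and put $c^\pm:=|I\cap C^\pm|$. The $k$-th term of $X(I)$ is
$\theta_*\min\{c^-,c^+\}$. A cut at $z\in C^\pm$ decreases it by at most
$\theta_*(c^\pm-|z-\alpha|)^+$, and any other cut leaves it unchanged. The cell
$C^-$ differs from $K_k$ in the upper version, which has weight
$\theta\ge\theta_*$. The cell $C^+$ differs from $K_k$ in the lower version,
which has weight $1-\theta\ge\theta_*$. Hence for $z\in C^\pm$ the noncentral
terms of level $k$ contribute at least $\theta_*c^\pm$ to $W_I(z)$. This proves
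(\ref{red1}). By (\ref{rect}), the $k$-th term of $X$ contributes at most
\[
\theta_*\bigl(|I\cap C^-|\,|I'\cap C^-|+|I\cap C^+|\,|I'\cap C^+|\bigr)
\]
to the left side of (\ref{red2}). This is at most the contribution of level
$k$ to the second sum in (\ref{budget}), which proves (\ref{red2}).

\medskip
\noindent\emph{The case $\alpha>1/2$: a pointwise inequality.} Define
\[
V_I(z):=\Bigl\langle\sum_{k\text{ central}}
\min\{|z-\alpha|,\bar g_k\}\Bigr\rangle.
\]
We prove the following strengthening of (\ref{red1}):
\begin{equation}\label{strong}
\Delta^M_I(z)+V_I(z)\le W_I(z).
\end{equation}
If $I$ is not large, then only $N$ decreases, and (\ref{strong}) follows by
summing (\ref{levelpt}) over the central levels. Now let $I=(p,1)$ be large.

If $z<1/2$, then only level $1$ is central, and (\ref{levelpt}) accounts for
the decrease in $N$ and for $V_I(z)$. The decrease in $X$ is at most
$(z-p)^+\le|I\cap(0,\frac12)|=w_2(z)$. So (\ref{strong}) holds.

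If $z>1/2$, then $z\in I$. At each central level the value of $\nu_k$ for
$I_z$ is therefore $\min\{|z-\alpha|,\bar g_k\}$. Hence
$M(I_z)\ge V_I(z)$, and by (\ref{MAB}),
\[
\Delta^M_I(z)+V_I(z)\le M(I)\le\Bigl\langle\sum_k\bar g_k\Bigr\rangle.
\]
At a central level, $\bar g_k=w_k(z)$. At a noncentral level we have $k\ge3$
and $C_k(z)\subset(\frac12,1)\subset I$, so $\bar g_k\le h_k=w_k(z)$. This
completes the proof of (\ref{strong}).

\medskip
\noindent\emph{The case $\alpha>1/2$, with at most one large bracket.} By the
symmetry of (\ref{red2}), we may assume that $I'$ is not large. We use the
identity
\[
\int_0^c(\nu-u)^+\,du=\int_0^\nu\min\{u,c\}\,du\qquad(c,\nu\ge0)
\]
and the inequalities $\nu_k'\le a_k'$ and $\nu_k'\le b_k'$. They give
\begin{align*}
\int_I\Delta^M_{I'}(z)\,dz
&=\Bigl\langle\sum_k\Bigl[\int_0^{a_k}(\nu_k'-u)^+\,du
+\int_0^{b_k}(\nu_k'-u)^+\,du\Bigr]\Bigr\rangle\\
&\le\Bigl\langle\sum_k\Bigl[\int_0^{b_k'}\min\{u,a_k\}\,du
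+\int_0^{a_k'}\min\{u,b_k\}\,du\Bigr]\Bigr\rangle
=\int_{I'}V_I(z)\,dz.
\end{align*}
Integrating (\ref{strong}) over $I'$ now yields (\ref{red2}).

\medskip
\noindent\emph{The case $\alpha>1/2$, with two large brackets.} Let $I=(p,1)$
and $I'=(p',1)$, and put
\[
x:=X_0-p,\qquad x':=X_0-p',\qquad d:=\tfrac12-X_0,\qquad
t:=x+d,\qquad t':=x'+d.
\]
Here $x,x'\in(0,X_0]$ and $d\ge0$. The numbers $t$ and $t'$ are the lengths of
the parts of $I$ and $I'$ in $(0,\frac12)$.

A cut at $z>X_0$ decreases $X(I)$ by $x$, and a cut at $z<X_0$ decreases it by
$(z-p)^+$. By (\ref{rect}), the contribution of $X$ to the left side of
(\ref{red2}) is
\begin{equation}\label{Xdrop}
(x+x')(1-X_0)+xx'.
\end{equation}
We show that this is covered by what remains of (\ref{budget}) after paying
for~$N$.

At levels $1$ and $2$ we have $a_1=\ell_2+t$, $a_2=\ell_2$, and
$b_1=b_2=\rho_2$. Thus $\nu_1\ge\nu_2=\tau_2$ and $e_1+e_2\ge t$, and likewise
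for~$I'$. By (\ref{levelint}), the first sum in (\ref{budget}) exceeds the
contribution of $N$ by at least $\tau_2(t+t')$.

In the second sum, the cells inside $(\frac12,1)$ lie in both brackets, and in
either version they contribute
\[
\sum_{k\ge3}(\tfrac12-h_k)\,h_k=\tfrac14-\tfrac1{12}=\tfrac16.
\]
For $k\ge2$ there are $2^{k-2}$ cells $C$ of level $k$ inside $(0,\frac12)$.
The lengths $|I\cap C|$ and $|I'\cap C|$ are both nondecreasing as $C$ moves
to the right, and they sum to $t$ and $t'$. By Chebyshev's sum inequality
these cells contribute at least $2^{2-k}tt'$, and the sum of this over $k\ge2$
is $2tt'$.

It therefore suffices to show that (\ref{Xdrop}) is at most
$\frac16+2tt'+\tau_2(t+t')$. Substitute $t=x+d$ and $t'=x'+d$, discard the
nonnegative term $2\tau_2d$, and use $1-X_0-2d=X_0$. We see that it is enough
to prove
\begin{equation}\label{last}
(X_0-\tau_2)(x+x')-xx'\le\tfrac16+2d^2.
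\end{equation}
The left side is affine in each of $x$ and $x'$, so its maximum over
$[0,X_0]^2$ is attained at a corner. It is thus at most
$X_0(X_0-\tau_2)^+$. If $\tau_2\ge1/6$, this is at most
$\frac12\cdot\frac13=\frac16$. If $\tau_2<1/6$, then Lemma~\ref{X0} gives
$X_0\le5/12$ and $d\ge1/12$, so that
\[
X_0^2\le\tfrac{25}{144}<\tfrac{26}{144}\le\tfrac16+2d^2.
\]
This proves (\ref{last}), and with it Lemma~\ref{potential}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{X0}]
The definition of $X_0$ gives three bounds:
\begin{equation}\label{three}
X_0\le\Bigl\langle\sum_k(\rho_k-\ell_k)^+\Bigr\rangle,\qquad
X_0\le1-T,\qquad
X_0\le\Bigl\langle\sum_k(\ell_k-\rho_k)^+\Bigr\rangle.
\end{equation}
The $k$-th term of each sum is at most $h_k$, and we have
$\sum_{k\ge3}h_k=\frac12$ and $\sum_{k\ge4}h_k=\frac14$. Also
$\tau_2=\min\{\alpha-\frac12,1-\alpha\}$, so $\tau_2<1/6$ means that
$\alpha<2/3$ or $\alpha>5/6$.

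Suppose that $\alpha\ge3/4$. Then $\rho_k\le\ell_k$ for $k=1,2$, and the first
bound in (\ref{three}) gives $X_0\le1/2$. If $\alpha>5/6$, then also
$\rho_3-\ell_3=\frac74-2\alpha<\frac1{12}$, so
$X_0\le\frac1{12}+\frac14=\frac13$.

Suppose that $\alpha<3/4$. Then $\tau_1+\tau_2=1/2$, and the second bound
gives $X_0\le1/2$. If $7/12\le\alpha<2/3$, then
$\tau_3=\min\{\alpha-\frac12,\frac34-\alpha\}\ge\frac1{12}$, and the same bound
gives $X_0\le5/12$. Finally, if $\alpha<7/12$, then
$\ell_1-\rho_1=2\alpha-1<\frac16$, while $\ell_k\le\rho_k$ for $k=2,3$. The
third bound then gives $X_0\le\frac16+\frac14=\frac5{12}$.
\end{proof}

\section{Analysis of Particular Ranks and of the Average Case}\label{average}

We now deduce Corollary~\ref{cor}. Parts $(i)$ and $(ii)$ follow from
(\ref{lambda}), since $L(0+)=0$, $L(1-)=2$, and $L$ is continuous at nondyadic
points. For part $(iii)$, the central limit theorem gives
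\[
P\{U_{(m)}>\tfrac12\}=P\{\mathrm{Bin}(n,\tfrac12)<m\}\to\theta=\Phi(2x).
\]
Since $L(\frac12+)=\frac12$ and $L(\frac12-)=\frac32$, we have
$3-|\lambda-1|=\frac52+\min\{\theta,1-\theta\}$, as claimed.

For the average case, $\lambda(\lceil zn\rceil,n)\to L(z)$ for almost
every~$z$. The uniformity in Theorem~\ref{main} and bounded convergence give
$\mu^*(\bar m,n)/n\to c^*$. To evaluate $c^*$, note that if $Z$ is uniform on
$(0,1)$, then
\[
L(Z)-1=\sum_{k\ge1}\varepsilon_k\,k\,2^{-k-1}
\]
with independent symmetric signs $\varepsilon_k$. For $q\ge1$ and $y\ge0$,
define
\[
E_q(y):=\E\Bigl|\,y+2^q\sum_{k\ge q}\varepsilon_k\,k\,2^{-k-1}\Bigr|,
\]
so that $c^*=3-\frac12E_1(0)$. The random term has mean $0$ and absolute value
at most $q+1$. Hence $y\le E_q(y)\le\max\{y,q+1\}$. Conditioning on
$\varepsilon_q$ gives
\[
E_q(0)=\tfrac12E_{q+1}(q),\qquad
E_q(y)=\tfrac14\bigl[\,2y+q+E_{q+1}(|2y-q|)\bigr]\quad(y\ge1).
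\]
Starting from $y=0$ at $q=1$, the arguments for $q=2,\dots,12$ are
$1,0,3,2,1,4,1,6,3,4,3$. Inserting the bounds $3\le E_{12}(3)\le13$ yields
\[
2.648048<c^*<2.648054.
\]

\section{Discussion}\label{discussion}

Theorem~\ref{main} settles, to lead order and for every rank, the average-case
complexity of key-based selection in the bit-comparison model of~\cite{fj,fn}.
As with key comparisons, two pivots suffice. Nothing is gained to lead order
by using more pivots or by comparing the remaining keys among themselves.

The dependence on the rank, however, is quite different from that for key
comparisons, where the coefficient $1+\min\{\alpha,1-\alpha\}$ is continuous
and decreases away from the median. For bit comparisons the coefficient is $3$
at $m=\lceil n/2\rceil$, is $5/2$ at $m=\lceil n/2+n^{2/3}\rceil$, and is $3$
again at $m=\lceil3n/4+n^{2/3}\rceil$. It is $11/4$ for the two quartiles and
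$26/9$ for the two terciles.

The reduction in Section~\ref{reduction} uses little about the cost function.
For the constant cost $\beta\equiv1$, the potential
$\kappa=a_1+b_1+\min\{a_1,b_1\}$ has the required properties by (\ref{rect}),
(\ref{levelpt}), and (\ref{levelint}). This recovers the lead-order term of
the bound of Cunto and Munro. The construction of the correction $X$, by
contrast, relies on the bits being unbiased. We have not determined the
optimal coefficient for Bernoulli($p$) bits, or for the general sources
of~\cite{vcff}. Nor have we determined the true order of the remainder term in
Theorem~\ref{main}. Finally, the theorem concerns algorithms that see only the
outcomes of key comparisons. It does not apply to hybrid algorithms that
record common prefixes and skip them in later comparisons.

\section{Appendix}\label{appendix}

Here we prove Lemma~\ref{costs}. Two keys $s$ and $t$ agree in their first
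$\beta(s,t)-1$ bits, so
\begin{equation}\label{betagap}
2^{\beta(s,t)}\le2/|s-t|.
\end{equation}
If $|i-j|=d\ge1$, then $|U_{(i)}-U_{(j)}|$ has the beta distribution with
parameters $d$ and $n+1-d$. With $\Gamma$ now denoting the gamma function, it
follows that
\begin{equation}\label{moment}
\E|U_{(i)}-U_{(j)}|^{-1/2}
=\frac{\Gamma(d-\frac12)\,\Gamma(n+1)}{\Gamma(d)\,\Gamma(n+\frac12)}
=O\bigl(\sqrt{n/d}\,\bigr).
\end{equation}
Part $(i)$ follows from (\ref{betagap}), (\ref{moment}), and Jensen's
inequality.

For part $(ii)$, fix a positive integer $K$ and write
$\beta=\min\{\beta,K\}+(\beta-K)^+$. Since $u^+\le2\cdot2^{u/2}$ for all real
$u$, (\ref{betagap}) and (\ref{moment}) give
\[
\frac1n\sum_{i\ne j}\E\bigl(\beta(U_{(i)},U_{(j)})-K\bigr)^+
=O\Bigl(\frac{2^{-K/2}}n\sum_{d=1}^n\sqrt{n/d}\Bigr)=O(2^{-K/2}).
\]
The truncated cost $\min\{\beta,K\}$ counts the common cells of levels
$1,\dots,K$. Let $D_n$ be the largest absolute difference between the
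empirical distribution function of the keys and the uniform distribution
function. For every cell $C$, the number of $i\in S\setminus\{j\}$ with
$U_{(i)}\in C$ is $n|J(S)\cap C|+O(nD_n+1)$. We apply this with
$C=C_k(U_{(j)})$ for $k\le K$, and note that the levels $k>K$ contribute at
most $2^{1-K}$ to (\ref{Fdef}). The error in part $(ii)$ is therefore
\[
O\bigl(K(\E D_n+n^{-1})+2^{-K/2}\bigr),
\]
uniformly in $S$ and~$j$. By the Glivenko--Cantelli theorem, $\E D_n\to0$. We
let $n\to\infty$ and then $K\to\infty$.

For part $(iii)$, note that $U_{(j')}\to z$ in probability and that
$F_{J(S)}\to F_I$ uniformly. It remains to check that
$P\{U_{(j')}>z\}\to\pi$. This is trivial if $z$ is $0$ or~$1$. Otherwise it
follows from the identity $P\{U_{(j)}>z\}=P\{\mathrm{Bin}(n,z)<j\}$, because
the point probabilities of this binomial distribution are $O(n^{-1/2})$.

\begin{thebibliography}{99}

\bibitem{cfnv}
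J.~Cl\'ement, J.~A. Fill, T.~H. Nguyen Thi, and B.~Vall\'ee.
Towards a realistic analysis of the QuickSelect algorithm.
\emph{Theory Comput. Syst.}, 58:528--578, 2016.

\bibitem{cnv}
J.~Cl\'ement, T.~H. Nguyen Thi, and B.~Vall\'ee.
Towards a realistic analysis of some popular sorting algorithms.
\emph{Combin. Probab. Comput.}, 24:104--144, 2015.

\bibitem{cm}
W.~Cunto and J.~I. Munro.
Average case selection.
\emph{J. ACM}, 36:270--279, 1989.

\bibitem{fj}
J.~A. Fill and S.~Janson.
The number of bit comparisons used by Quicksort: an average-case analysis.
In \emph{Proc. 15th ACM--SIAM Symposium on Discrete Algorithms}, 2004.

\bibitem{fn}
J.~A. Fill and T.~Nakama.
Analysis of the expected number of bit comparisons required by Quickselect.
\emph{Algorithmica}, 58:730--769, 2010. arXiv:0706.2437.

\bibitem{fn2}
J.~A. Fill and T.~Nakama.
Distributional convergence for the number of symbol comparisons used by
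QuickSelect.
\emph{Adv. in Appl. Probab.}, 45:425--450, 2013.

\bibitem{fr}
R.~W. Floyd and R.~L. Rivest.
Expected time bounds for selection.
\emph{Comm. ACM}, 18:165--172, 1975.

\bibitem{hoare}
C.~A.~R. Hoare.
Algorithm 65: Find.
\emph{Comm. ACM}, 4:321--322, 1961.

\bibitem{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{kiwiel}
K.~C. Kiwiel.
On Floyd and Rivest's SELECT algorithm.
\emph{Theoret. Comput. Sci.}, 347:214--238, 2005.
See also arXiv:cs/0402005.

\bibitem{knuth}
D.~E. Knuth.
Mathematical analysis of algorithms.
In \emph{Information Processing 71}, pages 19--27. North-Holland, 1972.

\bibitem{mfjr}
H.~Mahmoud, P.~Flajolet, P.~Jacquet, and M.~R\'egnier.
Analytic variations on bucket selection and sorting.
\emph{Acta Inform.}, 36:735--760, 2000.

\bibitem{seidel}
R.~Seidel.
Data-specific analysis of string sorting.
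In \emph{Proc. 21st ACM--SIAM Symposium on Discrete Algorithms}, 2010.

\bibitem{vcff}
B.~Vall\'ee, J.~Cl\'ement, J.~A. Fill, and P.~Flajolet.
The number of symbol comparisons in QuickSort and QuickSelect.
In \emph{Automata, Languages and Programming (ICALP 2009)}, pages 750--763.
Springer, 2009.

\end{thebibliography}
\end{document}
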